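\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Morse index of $Y$-singular minimal hypersurfaces]{Morse index of \texorpdfstring{$Y$}{Y}-singular minimal hypersurfaces with arbitrarily many junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Morse index and nullity of every complete rotational minimal $Y$-hypersurface in $\R^{n+1}$ with finitely many junctions. If there are $e$ ends and the faces form $g$ independent cycles, the index is $m=g+e-1$. The nullity is $2m+1$ for $n=2$ and $nm$ for $n\ge3$. In $\R^3$ we then remove the symmetry assumption and bound the index from below in terms of the topology and the ends. As a consequence, the $Y$-catenoid is the only compatibly oriented minimal $Y$-surface of index one with compact singular set and embedded ends.
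\end{abstract}

\maketitle

\section{Introduction}
Three sheets of a soap film can meet at $120^\circ$ along a curve, forming a $Y$-singularity. See Taylor \cite{Taylor} and Bernstein--Maggi \cite{BM}. This paper concerns the Morse index of complete minimal hypersurfaces in $\R^{n+1}$ whose singular set is nonempty, compact, and of this type. We call them minimal $Y$-hypersurfaces (Definition \ref{def: Y}).

Matinpour \cite{Mat1} treated the rotational examples in $\R^3$ with one singular circle. The $Y$-catenoid $Y_0$ consists of a flat disk and two catenoidal faces, and its index and nullity are $1$ and $3$. For the three-ended surfaces $Y_\alpha$, $0<\alpha\le\pi/3$, they are $2$ and $5$. Our first theorem covers every dimension and every number of junctions. Let $e$ be the number of ends of $M$, let $g$ be the first Betti number of the graph recording which faces meet which junctions (Subsection \ref{subsec: flows}), and put
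\[
m=g+e-1.
\]

\begin{thm}\label{thm: rot}
Let $M$ be a rotational minimal $Y$-hypersurface in $\R^{n+1}$, $n\ge2$.
\begin{enumerate}
\item[(a)] The Morse index of $M$ is $m$.
\item[(b)] If $n=2$, the nullity of $M$ is $2m+1$.
\item[(c)] If $n\ge3$, the nullity of $M$ is $nm$.
\end{enumerate}
\end{thm}

Nullity refers to the bilinear kernel of the index form on the energy space $\mathcal D(M)$ of Section \ref{sec: framework}, which for $n=2$ is the space used in \cite{Mat1}. The main theorem of \cite{Mat1} is the case of one junction in $\R^3$, where $g=0$ and $e\in\{2,3\}$. Every positive value of $m$ occurs in every dimension (Remark \ref{rem: examples}).

The next two theorems assume no symmetry. A junction curve is called \emph{planar} if it lies in a plane that meets its three sheets at constant angles.

\begin{thm}\label{thm: bound}
Let $M$ be a minimal $Y$-surface of finite index in $\R^3$, with $P$ planar junctions. Let $d$ be the sum of the multiplicities of its ends. Then
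\begin{equation}\label{eq: bound}
3\Ind(M)\ge b_1(M)+2d+e-4-\delta,
\end{equation}
where $\delta=0$ if $m=0$ and $\delta=\min\{P,m-1\}$ if $m\ge1$. In particular, $3\Ind(M)\ge 2d-2$ whenever $m\ge1$.
\end{thm}

After rounding up, \eqref{eq: bound} gives the exact index of $Y_0$ and of each $Y_\alpha$. We say that $M$ is \emph{compatibly oriented} if the unit normals of its faces can be chosen to sum to zero along every junction. This condition is part of the definition of a $Y$-surface in \cite{Mat1,Mat2}.

\begin{thm}\label{thm: one}
Let $M$ be a compatibly oriented minimal $Y$-surface in $\R^3$ with $\Ind(M)\le1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Up to a rigid motion and a dilation, $M$ is the $Y$-catenoid.
\item[(b)] $M$ consists of two disks and a once-punctured disk joined along one curve, and its only end has multiplicity three.
\end{enumerate}
In particular, if $M$ has an embedded end, or more than one end, then $M$ is the $Y$-catenoid.
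\end{thm}

We do not know whether an immersed surface as in (b) exists. The closest earlier result is \cite[Theorem 3.1]{Mat2}, which considers embedded surfaces of index one with exactly three faces. It shows that one face is a disk and another is an annulus, and it identifies the $Y$-catenoid under the further hypothesis that the last face has only one end. Theorem \ref{thm: one} removes that hypothesis and the restriction on the number of faces. For smooth surfaces, index one was classified by Cheng--Tysk \cite{CT} and L\'opez--Ros \cite{LR}. For smooth hypersurfaces, see Tam--Zhou \cite{TZ} and Chodosh--Gianocca \cite{CG}. Wang studied stable triple-junction surfaces in \cite{Wang1}, and found a combinatorial index formula for stationary networks in $S^2$ in \cite{Wang2}.

The proof of Theorem \ref{thm: rot} starts from the angular decomposition of \cite{Mat1}, but it uses no Dirichlet-to-Neumann coefficients, so no resonant case arises. In \cite{Mat1} the first angular mode is written as a square on a single face with fixed boundary. We observe that the same square absorbs the whole junction term. This determines the radial mode as well, in the spirit of the factorization of operators on metric graphs \cite{FKW}. Theorem \ref{thm: bound} adapts the harmonic one-form method of Ros \cite{Ros}, with poles at the ends as in Chodosh--Maximo \cite{CM}. Capillary and free boundary versions of that method appear in \cite{HS,CMS}. The new points here are the junction conditions for the forms and the analysis of the equality case. As in \cite{Mat2}, the final identification of the $Y$-catenoid relies on the two-end theorem of \cite{BM}.

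Section \ref{sec: background} contains the definitions. Section \ref{sec: framework} factors the index form, and Section \ref{sec: rot} proves Theorem \ref{thm: rot}. Section \ref{sec: general}, which is independent of Sections \ref{sec: framework} and \ref{sec: rot}, proves Theorems \ref{thm: bound} and \ref{thm: one}.

\section{Background and Notation}\label{sec: background}

\subsection{Triple Junction Minimal Hypersurfaces}
Fix $n\ge2$. Take finitely many connected orientable $n$-manifolds with compact boundary, called \emph{faces}, and a nonempty closed $(n-1)$-manifold $\Gamma$, whose components are called \emph{junctions}. Identify each boundary component of each face with a junction by a diffeomorphism, in such a way that every junction receives exactly three boundary components. These are the \emph{sheets} of the junction. Different sheets may belong to the same face. Let $M$ be the resulting space, and assume that it is connected. Along a junction, the subscript $i\in\{1,2,3\}$ labels the sheets.

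\begin{defn}\label{def: Y}
A \emph{minimal $Y$-hypersurface} is such a space $M$ together with a continuous map $x:M\to\R^{n+1}$ that has two properties. On each face, $x$ is a complete minimal immersion, smooth up to the boundary. Along each junction, the outward unit conormals satisfy $\nu_1+\nu_2+\nu_3=0$. When $n=2$ we call $M$ a \emph{minimal $Y$-surface}.
\end{defn}

Choose a unit normal $N$ on each face. Let $A=-\dd N$ be the shape operator and $J=\Delta+|A|^2$ the Jacobi operator. Rotating the conormals through a right angle in the normal plane of a junction gives signs $\varepsilon_i=\pm1$, unique up to a common sign, with $\sum_i\varepsilon_iN_i=0$. Thus $M$ is compatibly oriented when the normals can be chosen so that every $\varepsilon_i$ equals $1$.

A function $u$ that is locally $H^1$ up to the boundary on each face is \emph{admissible} if its traces satisfy $\sum_i\varepsilon_iu_i=0$ on $\Gamma$. This is the condition satisfied by the normal component of a variation field. Let $\mathbf H_\Gamma$ be the mean curvature vector of $\Gamma$, and put $\beta_i=\mathbf H_\Gamma\cdot\nu_i$. The second variation of area is
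\begin{equation}\label{eq: Q}
Q(u)=\int_M\bigl(|\nabla u|^2-|A|^2u^2\bigr)-\sum_{i=1}^3\int_\Gamma\beta_iu_i^2 .
\end{equation}
See \cite{Wang1}, and \cite[Section 3]{HMRR} for triple junctions in general dimension. We write $Q(u,v)$ for the polarization. The Morse index $\Ind(M)$ is the supremum of the dimensions of spaces of compactly supported admissible functions on which $Q$ is negative definite.

\subsection{The Incidence Graph and Flows}\label{subsec: flows}
Suppose that $M$ has $F$ faces, $V$ junctions, and $e<\infty$ ends. We have $e\ge1$. Indeed, if $M$ were compact, integrating $\Delta|x|^2=2n$ and using $\sum_i\nu_i=0$ would show that $M$ has zero volume.

The \emph{incidence graph} $G$ has a node for each face, a node for each junction, and an edge for each sheet. It is connected, and its first Betti number is
\[
g=3V-(F+V)+1.
\]
Collapsing each junction, and each face minus its boundary collars, to a point gives a map $M\to G$ that has a right inverse up to homotopy. Hence $b_1(M)\ge g$.

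A \emph{flow} assigns a real number to each sheet and to each end, subject to two rules. The numbers on the three sheets of a junction sum to zero. The numbers on the sheets and ends of a face sum to zero. These $F+V$ equations are independent. Indeed, in a linear relation among them, adjacent nodes have opposite coefficients, and a face containing an end has coefficient zero. The space $\mathcal F$ of flows therefore satisfies
\begin{equation}\label{eq: flows}
\dim\mathcal F=3V+e-(F+V)=m.
\end{equation}

\subsection{The Rotational Family}
\begin{defn}
A minimal $Y$-hypersurface is \emph{rotational} if each face is parametrized by
\[
x(s,\theta)=(\rho(s)\theta,z(s)),\qquad (s,\theta)\in I\times S^{n-1},\qquad \rho>0,\quad \rho'^2+z'^2=1,
\]
and is of one of three kinds. A \emph{band} has $I=[0,L]$. An \emph{unbounded face} has $I=[0,\infty)$. A \emph{disk} is a horizontal ball centered on the axis; away from its center it has $I=(0,L]$ and $\rho(s)=s$.
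\end{defn}

We take $N=(-z'\theta,\rho')$ and $\varepsilon_i=\nu_i\cdot\partial_sx$. At each junction,
\begin{equation}\label{eq: balance}
\sum_i\varepsilon_i\rho_i'=0,\qquad \beta_i=-(n-1)\frac{\varepsilon_i\rho_i'}{\rho}.
\end{equation}
The coordinate functions are harmonic. Hence $\tau=\rho^{n-1}z'$ is constant on each face, and
\begin{equation}\label{eq: ode}
(\rho^{n-1}\rho')'=(n-1)\rho^{n-2},\qquad\text{that is,}\qquad \rho\rho''=(n-1)(1-\rho'^2).
\end{equation}
The principal curvatures are $z'/\rho$, with multiplicity $n-1$, and $-(n-1)z'/\rho$. Thus
\begin{equation}\label{eq: A}
|A|^2=n(n-1)\frac{1-\rho'^2}{\rho^2}=n(n-1)\tau^2\rho^{-2n}.
\end{equation}
On an unbounded face, either $\tau=0$ and $\rho'=1$, or $\rho''=(n-1)\tau^2\rho^{1-2n}>0$. In both cases $\rho\to\infty$. It follows that $\rho'$, $\rho/s$, and $|x|/s$ all tend to $1$.

\begin{rem}\label{rem: examples}
From a given parallel there issues, in each nonhorizontal meridional direction, an unbounded piece of a catenoid. A disk and two such pieces give an example with $m=1$ in every dimension. Now cut an unbounded face along a distant parallel, discard the outer part, and attach the two catenoidal pieces that make angles of $120^\circ$ with the remaining band. This raises $e$ by one and does not change $g$. Repeating the operation produces immersed examples with any $m\ge1$.
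\end{rem}

\section{Variational Framework and Factorization}\label{sec: framework}
In this section and the next, $M$ is rotational.

\subsection{Angular Decomposition}
Define a weight by
\[
w=\frac1{(1+|x|^2)\log^2(2+|x|)}\quad(n=2),\qquad w=\frac1{1+|x|^2}\quad(n\ge3).
\]
The first is the weight of \cite{CM,Mat1}. Let $\mathcal D(M)$ be the space of admissible functions with
\[
\|u\|_{\mathcal D}^2=\int_M\bigl(|\nabla u|^2+wu^2\bigr)<\infty .
\]
By \eqref{eq: A} we have $|A|^2\le Cw$. Together with the trace inequality, this shows that $Q$ is continuous on $\mathcal D(M)$. The nullity is
\[
\nul(M)=\dim\{u\in\mathcal D(M):Q(u,v)=0\text{ for all }v\in\mathcal D(M)\}.
\]

A \emph{profile} is a function $a(s)$ on each face. Let $\phi$ be an $L^2$-normalized spherical harmonic of degree $l$, with eigenvalue $\lambda_l=l(l+n-2)$. Let $\mathcal X_l$ be the space of profiles with $a\phi\in\mathcal D(M)$, with the induced norm. We write $d\sigma=\rho^{n-1}ds$, and integrals of profiles are summed over all faces. By \eqref{eq: Q} and \eqref{eq: balance}, $Q(a\phi)$ equals
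\begin{equation}\label{eq: ql}
\mathfrak q_l(a)=\int\Bigl(a'^2+\frac{\lambda_l}{\rho^2}a^2-|A|^2a^2\Bigr)d\sigma
+(n-1)\sum_{\text{junctions}}\ \sum_i\varepsilon_i\rho^{n-2}\rho_i'a_i^2 .
\end{equation}
Let $\mathcal X^c$ be the space of $H^1$ profiles that satisfy $\sum_i\varepsilon_ia_i=0$ at each junction and vanish near infinity and near the center of each disk.

\begin{prop}\label{prop: modes}
The space $\mathcal X^c$ is dense in every $\mathcal X_l$. If $h_l$ is the dimension of the space of spherical harmonics of degree $l$, then
\[
\Ind(M)=\sum_{l\ge0}h_l\Ind(\mathfrak q_l;\mathcal X_l),\qquad
\nul(M)=\sum_{l\ge0}h_l\dim\ker\mathfrak q_l,
\]
where $\ker\mathfrak q_l$ is the bilinear kernel on $\mathcal X_l$.
\end{prop}

\begin{proof}
We follow \cite[Section 3]{Mat1}.

\medskip\noindent Step 1. \emph{Density.}
For large $R$ there is a compactly supported cutoff $\eta_R(|x|)$, equal to one for $|x|\le R$, with $|\nabla\eta_R|^2\le Cw$ and $C$ independent of $R$. Take it linear in $\log|x|$ on $[R,R^2]$ if $n=2$, and linear in $|x|$ on $[R,2R]$ if $n\ge3$. Dominated convergence gives $\eta_Ru\to u$ in $\mathcal D(M)$. The center of a disk has zero capacity. Hence the compactly supported admissible functions that vanish near the centers are dense in $\mathcal D(M)$. A negative definite Gram matrix stays negative definite under small perturbations, so $\Ind(M)=\Ind(Q;\mathcal D(M))$.

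\medskip\noindent Step 2. \emph{Splitting.}
Expand $u=\sum_\phi a_\phi\phi$ in an orthonormal basis of spherical harmonics. The junction condition passes to each coefficient. The weight and the coefficients of $Q$ are independent of $\theta$. By Parseval's identity, the expansion therefore converges in $\mathcal D(M)$ and is orthogonal both for the norm and for $Q$. Projecting the approximations of Step 1 shows that $\mathcal X^c$ is dense in $\mathcal X_l$. A finite-dimensional negative subspace remains negative after truncation to sufficiently many harmonics, and there the form is block diagonal. This gives the index formula. Finally, $u$ lies in the kernel of $Q$ exactly when each $a_\phi$ lies in the kernel of the corresponding $\mathfrak q_l$.
\end{proof}

\subsection{Factorization of the Index Form}
On each face define
\[
Da=a'+(n-1)\frac{\rho'}{\rho}a=\rho^{1-n}(\rho^{n-1}a)'.
\]
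Let $\mathcal K$ be the space of profiles that equal $c_\Sigma\rho^{1-n}$ on each face $\Sigma$, where the constants $c_\Sigma$ vanish on disks and satisfy $\sum_i\varepsilon_ic_i=0$ at each junction. Assign the number $\varepsilon_ic_i$ to each sheet, and the number $c_\Sigma$ to the end of each unbounded face $\Sigma$. This identifies $\mathcal K$ with $\mathcal F$, so
\[
\dim\mathcal K=m.
\]
Since $\int^\infty s^{-n-1}ds<\infty$, we have $\mathcal K\subset\mathcal X_l$ for every $l$.

\begin{prop}\label{prop: factor}
If $a\in\mathcal X^c$ or $a\in\mathcal K$, then
\begin{equation}\label{eq: factor}
\mathfrak q_l(a)=\int\Bigl((Da)^2+\bigl(\lambda_l-(n-1)\bigr)\frac{a^2}{\rho^2}\Bigr)d\sigma .
\end{equation}
The polarized identity holds for $\mathfrak q_l(a,b)$ whenever $a\in\mathcal X_l$ and $b\in\mathcal X^c$.
\end{prop}

\begin{proof}
By \eqref{eq: ode}, $(\rho^{n-2}\rho')'=\rho^{n-3}(n-1-\rho'^2)$. By \eqref{eq: A},
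\[
(n-1)\bigl(n\rho'^2-(n-1)\bigr)=n-1-\rho^2|A|^2.
\]
Expanding the product $Da\,Db$ and using these two identities gives
\[
\rho^{n-1}Da\,Db=\rho^{n-1}\Bigl(a'b'+\frac{n-1}{\rho^2}ab-|A|^2ab\Bigr)+(n-1)\bigl(\rho^{n-2}\rho'ab\bigr)'.
\]
The integral of the last term is the junction term in \eqref{eq: ql}. There is no contribution from infinity or from the centers of the disks. This is clear if $b\in\mathcal X^c$. If $a=b\in\mathcal K$, then $a$ vanishes on the disks and $\rho^{n-2}a^2=O(\rho^{-n})$ at infinity.
\end{proof}

\section{Morse Index and Nullity of the Rotational Family}\label{sec: rot}

\subsection{The Nonradial Modes}
\begin{lem}\label{lem: nonradial}
For $l\ge1$ the form $\mathfrak q_l$ is nonnegative. Its kernel is $\mathcal K$ if $l=1$ and is trivial if $l\ge2$.
\end{lem}

\begin{proof}
We have $\lambda_1=n-1$, and $\lambda_l>n-1$ for $l\ge2$. The integrand in \eqref{eq: factor} is therefore nonnegative. Approximate $a\in\mathcal X_l$ by elements of $\mathcal X^c$. The approximations converge locally in $H^1$, so Fatou's lemma gives
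\[
\mathfrak q_l(a)\ge\int\Bigl((Da)^2+\bigl(\lambda_l-(n-1)\bigr)\frac{a^2}{\rho^2}\Bigr)d\sigma\ge0.
\]
Suppose that $\mathfrak q_l(a)=0$. If $l\ge2$, then $a=0$. If $l=1$, then $Da=0$, so $a=c_\Sigma\rho^{1-n}$ on each face. Finite energy forces $c_\Sigma=0$ on a disk, and hence $a\in\mathcal K$. Conversely, $\mathfrak q_1$ vanishes on $\mathcal K$ by \eqref{eq: factor}. As $\mathfrak q_1\ge0$, the Cauchy--Schwarz inequality places $\mathcal K$ in the bilinear kernel.
\end{proof}

\subsection{The Radial Mode}
\begin{lem}\label{lem: radial index}
The index of $\mathfrak q_0$ on $\mathcal X_0$ is $m$.
\end{lem}

\begin{proof}
For $a\in\mathcal K$, \eqref{eq: factor} gives $\mathfrak q_0(a)=-(n-1)\int a^2\rho^{-2}d\sigma$. The index is thus at least $m$. For the opposite inequality, by density it suffices to prove that $\mathfrak q_0(a)\ge0$ for all $a\in\mathcal X^c$ satisfying the $m$ linear conditions
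\begin{equation}\label{eq: orth}
\int a\,\kappa\,\rho^{-2}d\sigma=0\qquad(\kappa\in\mathcal K).
\end{equation}

\medskip\noindent Step 1. \emph{A potential for $a$.}
For each face $\Sigma$ other than a disk, put $t_\Sigma=\int_Ia\rho^{-2}ds$. Condition \eqref{eq: orth} says that the vector $(t_\Sigma)$ is orthogonal to the kernel of the map
\[
(c_\Sigma)\longmapsto\Bigl(\sum_i\varepsilon_ic_i\Bigr)_{\text{junctions}}.
\]
It therefore lies in the image of the transpose. In other words, we can assign a number $v$ to each junction so that $t_\Sigma=v(0)-v(L)$ on every band and $t_\Sigma=v(0)$ on every unbounded face. Extend $v$ over all faces by solving
\[
v'=-\frac a{\rho^2}.
\]
Then $v$ has a single value at each junction, vanishes near infinity, and is constant near the center of each disk.

\medskip\noindent Step 2. \emph{Completing the square.}
Let $E=\int a^2\rho^{-2}d\sigma$. Integration by parts and $\sum_i\varepsilon_ia_i=0$ give
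\begin{equation}\label{eq: E1}
E=-\int\rho^{n-1}a\,v'\,ds=\int v\,Da\,d\sigma.
\end{equation}
By \eqref{eq: ode}, $(\rho^n\rho')'=\rho^{n-1}(\rho'^2+n-1)$, and so
\[
\rho^{n-1}\bigl((\rho v)'\bigr)^2=\rho^{n+1}v'^2-(n-1)\rho^{n-1}v^2+(\rho^n\rho'v^2)'.
\]
The last term integrates to zero. Indeed, its junction contributions cancel by \eqref{eq: balance}, and $\rho^nv^2$ vanishes at infinity and at the centers. Hence
\begin{equation}\label{eq: E2}
E=\int\rho^2v'^2d\sigma=\int\Bigl(\bigl((\rho v)'\bigr)^2+(n-1)v^2\Bigr)d\sigma.
\end{equation}
Write $\mathfrak q_0(a)=\int(Da)^2d\sigma-2(n-1)E+(n-1)E$. Substituting \eqref{eq: E1} in the second term and \eqref{eq: E2} in the third, we obtain
\[
\mathfrak q_0(a)=\int\Bigl(\bigl(Da-(n-1)v\bigr)^2+(n-1)\bigl((\rho v)'\bigr)^2\Bigr)d\sigma\ge0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem: radial kernel}
The kernel of $\mathfrak q_0$ is spanned by $\rho'$ if $n=2$ and is trivial if $n\ge3$.
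\end{lem}

\begin{proof}
\noindent Step 1. \emph{The kernel equations.}
Let $a\in\mathcal X_0$ and put $y=Da$. We test against $b\in\mathcal X^c$ in Proposition \ref{prop: factor} and integrate by parts. By density, $a\in\ker\mathfrak q_0$ if and only if
\begin{equation}\label{eq: kernel}
y'=-(n-1)\frac a{\rho^2}\ \text{ on each face},\qquad y_1=y_2=y_3\ \text{ at each junction}.
\end{equation}
Assume \eqref{eq: kernel} and set $\psi=\rho y$. Then $\psi$ has a single value at each junction, and
\begin{equation}\label{eq: psi}
\psi'=\rho'y-(n-1)\frac a\rho=\rho'a'-\rho''a .
\end{equation}
The first expression and \eqref{eq: balance} give $\sum_i\varepsilon_i\psi_i'=0$. Moreover, $(\rho^{n-1}\rho'y)'$ and $(n-1)(\rho^{n-2}a)'$ are both equal to $(n-1)(\rho^{n-2}y-\rho^{n-3}\rho'a)$. Thus $W=\rho^{n-1}\psi'$ is constant on each face.

\medskip\noindent Step 2. \emph{Disks and ends.}
On a disk, $W=\rho^{n-1}a'$, so finite energy gives $W=0$. On an unbounded face, \eqref{eq: psi} gives
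\[
(a/\rho')'=W\rho^{1-n}(\rho')^{-2}\qquad\text{for large }s.
\]
If $n=2$, then $a/\log s\to W$, and $\int wa^2d\sigma<\infty$ forces $W=0$. If $n\ge3$, then $a$ has a limit at infinity, and this limit is zero because $\int w\,d\sigma=\infty$. In that case $a=O(s^{2-n})$ and $a'=O(s^{1-n})$, so $\psi\to0$. In every dimension, $W\psi\to0$ at infinity.

\medskip\noindent Step 3. \emph{Conclusion.}
By Steps 1 and 2,
\[
\int\psi'^2d\sigma=\int W\psi'\,ds=\sum_{\text{junctions}}\rho^{n-1}\psi\sum_i\varepsilon_i\psi_i'=0.
\]
Since $M$ is connected, $\psi$ is a constant $c$, and \eqref{eq: psi} gives $a=c\rho'/(n-1)$. If $n\ge3$, then $c=0$ because $\psi\to0$ along an end. If $n=2$, the profile $\rho'$ belongs to $\mathcal X_0$, by \eqref{eq: balance}, the estimate $\rho''=O(s^{-3})$, and $\int w\,d\sigma<\infty$. It satisfies \eqref{eq: kernel} with $y=1/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rot}]
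We have $h_0=1$ and $h_1=n$. By Proposition \ref{prop: modes} and Lemmas \ref{lem: nonradial} and \ref{lem: radial index}, only the radial mode contributes to the index, and $\Ind(M)=m$. The modes of degree one contribute $nm$ to the nullity, and the higher modes contribute nothing. By Lemma \ref{lem: radial kernel}, the radial mode contributes one if $n=2$ and zero if $n\ge3$.
\end{proof}

\begin{rem}[Interpretation of the kernel]
The horizontal components of $N$ are $-\tau\rho^{1-n}\theta_k$. A null field of degree one therefore translates each catenoidal face horizontally, with a speed that depends on the face. The junction condition says that these motions are described by a flow. The profile $\rho'$ comes from vertical translation. It is a Jacobi field in every dimension, but it lies in $\mathcal D(M)$ only when $n=2$.
\end{rem}

\section{Morse Index of \texorpdfstring{$Y$}{Y}-Surfaces without Symmetry}\label{sec: general}
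Let $M$ be a minimal $Y$-surface of finite index in $\R^3$. Functions supported in the interior of a face are admissible, so every face has finite index.

We use the following classical facts; see \cite{MP} for an account. A complete orientable minimal surface in $\R^3$ with compact boundary and finite index has finite total curvature \cite{FC}. By the theorems of Huber and Osserman, each face $\Sigma$ is then conformally a compact bordered surface $\overline\Sigma$ with finitely many interior points removed, and $N$ extends smoothly to $\overline\Sigma$. In a holomorphic coordinate $\zeta$ centered at the $j$-th puncture,
\begin{equation}\label{eq: end}
\partial_\zeta x=\zeta^{-d_j-1}\Psi(\zeta),\qquad \Psi\text{ holomorphic},\quad\Psi(0)\ne0 .
\end{equation}
The integer $d_j\ge1$ is the multiplicity of the end, and $d=\sum_jd_j$. The end is proper, and its area in the ball $B_R$ is $(d_j+o(1))\pi R^2$. It is embedded exactly when $d_j=1$ \cite{JM}. In that case it is \emph{regular}, that is, a graph asymptotic to a plane or a half-catenoid \cite{Schoen}.

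We will also use that at most one sheet of a junction belongs to a flat face. Otherwise the junction, a closed immersed curve, would lie in a line.

Let $\mathcal H$ be the space of admissible functions that belong to $H^1(\overline\Sigma)$ on each face. The Dirichlet integral and the measure $|A|^2dA=|\nabla N|^2dA$ are conformally invariant. Hence $Q$ is continuous on $\mathcal H$. Punctures have zero capacity, so $\Ind(Q;\mathcal H)=\Ind(M)$. If $u\in\mathcal H$ is smooth on each $\overline\Sigma$, Green's formula on the compactified faces gives
\begin{equation}\label{eq: green}
Q(u,v)=-\int_Mv\,Ju+\sum_i\int_\Gamma(\partial_{\nu_i}u_i-\beta_iu_i)v_i\qquad(v\in\mathcal H).
\end{equation}
Thus, if such a function lies in the bilinear kernel $\ker Q$ on $\mathcal H$, then
\begin{equation}\label{eq: natural}
Ju=0,\qquad \varepsilon_i(\partial_{\nu_i}u_i-\beta_iu_i)\ \text{ is independent of }i.
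\end{equation}

\subsection{Harmonic One-Forms}
Orient each junction by the unit tangent $T$ for which $\varepsilon_iN_i=\nu_i\times T$. In this section a prime denotes differentiation along $T$.

\begin{defn}
Let $\Omega$ be the space of real one-forms $\omega$ that are closed, coclosed, and smooth up to the boundary on each face, have bounded norm $|\omega|$ in the induced metric, and satisfy
\begin{equation}\label{eq: kirchhoff}
\omega_1(T)=\omega_2(T)=\omega_3(T),\qquad\sum_i\omega_i(\nu_i)=0\qquad\text{on }\Gamma.
\end{equation}
We write $p=\omega_i(T)$ and $q_i=\omega_i(\nu_i)$.
\end{defn}

For example, $\dd(\mathbf a\cdot x)\in\Omega$ for every $\mathbf a\in\R^3$. By \eqref{eq: kirchhoff} and the divergence theorem, the outward fluxes of a form $\omega\in\Omega$ through the sheets and the ends define a flow $\Phi(\omega)\in\mathcal F$.

\begin{lem}\label{lem: dim}
We have $\dim\Omega\ge b_1(M)+2d+e-1$.
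\end{lem}

\begin{proof}
\noindent Step 1. \emph{Periods and principal parts.}
The space $H^1(M;\R)$ has a basis of integral classes, and each of these is represented by a map $M\to S^1$. After a homotopy, this map is smooth on each face, is independent of the collar coordinate near $\Gamma$, and is a power of $\zeta/|\zeta|$ near each puncture. Pull back the angle form by these maps. The resulting closed forms span a space $\mathcal A$ of dimension $b_1(M)$. They satisfy the first condition in \eqref{eq: kirchhoff} and are multiples of $\dd\arg\zeta$ near the punctures. Every nonzero element of $\mathcal A$ has a nonzero period on some loop in $M$.

Let $\chi_j$ be a cutoff that equals one near the $j$-th puncture and is supported in a small coordinate disk. Let $\mathcal B$ be the space of functions
\[
h=\sum_{j=1}^e\chi_j\Bigl(r_j\log|\zeta|+\operatorname{Re}\sum_{k=1}^{d_j}c_{jk}\zeta^{-k}\Bigr),
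\qquad r_j\in\R,\quad c_{jk}\in\mathbb C,\quad\sum_jr_j=0.
\]
Its dimension is $2d+e-1$.

\medskip\noindent Step 2. \emph{The harmonic correction.}
Let $\gamma=\alpha+\dd h$ with $\alpha\in\mathcal A$ and $h\in\mathcal B$. Then $\Div\gamma$ vanishes near the punctures. Let $\mathcal W$ be the space of functions that belong to $H^1(\overline\Sigma)$ on each face and whose three traces agree on $\Gamma$. The functional
\[
\ell(\varphi)=\int_M\varphi\Div\gamma-\sum_i\int_\Gamma\varphi\,\gamma_i(\nu_i)
\]
is bounded on $\mathcal W$. The divergence theorem gives $\ell(1)=-2\pi\sum_jr_j=0$. Since $M$ is connected, the Dirichlet integral is coercive on $\mathcal W/\R$. There is therefore an $f\in\mathcal W$, unique up to a constant, with
\[
\int_M\langle\nabla f,\nabla\varphi\rangle=\ell(\varphi)\qquad(\varphi\in\mathcal W).
\]
By interior regularity, $f$ is smooth in the interior of each $\overline\Sigma$, including the punctures. Near $\Gamma$, use the same tangential coordinate on all three sheets. Tangential difference quotients then preserve $\mathcal W$, and the usual boundary regularity argument shows that $f$ is smooth up to $\Gamma$ on each sheet. It follows that $\omega=\gamma+\dd f$ is closed and coclosed and satisfies \eqref{eq: kirchhoff}.

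Near the $j$-th puncture, $\omega$ is the real part of a meromorphic form with a pole of order at most $d_j+1$. By \eqref{eq: end}, $|\omega|$ is bounded, so $\omega\in\Omega$. The periods of $\omega$ determine $\alpha$, and its principal parts then determine $h$. Hence the linear map $(\alpha,h)\mapsto\omega$ is injective.
\end{proof}

For $\omega\in\Omega$, let $Z$ be the dual tangent vector field and define
\[
X=X_\omega=N\times Z=(X^1,X^2,X^3).
\]

\begin{lem}\label{lem: test}
Each $X^k$ is smooth on every $\overline\Sigma$ and belongs to $\mathcal H$. Moreover,
\[
JX=2\langle A,\nabla X\rangle N,\qquad \sum_{k=1}^3Q(X^k)=0,
\]
where $\nabla X$ is the covariant derivative of the tangent field $X$.
\end{lem}

\begin{proof}
\noindent Step 1. \emph{Admissibility.}
Near a puncture, the boundedness of $|\omega|$ and \eqref{eq: end} give $\omega=\operatorname{Re}(\zeta^{-d_j-1}\xi\,\dd\zeta)$ with $\xi$ holomorphic at $0$. Then
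\[
Z=\frac{\operatorname{Re}(\bar\xi\,\Psi)}{|\Psi|^2},
\]
which is smooth across the puncture. Hence so is $X$. Along $\Gamma$ we have $Z_i=pT+q_i\nu_i$, and therefore
\[
\sum_i\varepsilon_iX_i=\sum_i(\nu_i\times T)\times(pT+q_i\nu_i)=-p\sum_i\nu_i+\Bigl(\sum_iq_i\Bigr)T=0.
\]

\medskip\noindent Step 2. \emph{The interior identity.}
This computation is due to Ros \cite{Ros}. The field $X$ is dual to the conjugate of $\omega$, which is also closed and coclosed. Thus $\nabla X$ is symmetric and trace-free, and $\Div\nabla X=KX$, where $K$ is the Gauss curvature. On a minimal surface, $\Div A=0$ and $A^2=-K\,\mathrm{Id}=\frac12|A|^2\,\mathrm{Id}$. The Euclidean derivative of $X$ in a tangent direction $v$ is $\nabla_vX+\langle Av,X\rangle N$. Differentiating again and taking the trace gives
\[
\Delta X=KX-A^2X+2\langle A,\nabla X\rangle N=-|A|^2X+2\langle A,\nabla X\rangle N.
\]
This is the formula for $JX$. In particular, $X\cdot JX=0$.

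\medskip\noindent Step 3. \emph{Cancellation along the junctions.}
On the $i$-th sheet, $\nabla_TT=\beta_i\nu_i$ and $\nabla_T\nu_i=-\beta_iT$. Hence
\[
\nabla_TZ=(p'-\beta_iq_i)T+(q_i'+\beta_ip)\nu_i.
\]
Since $\nabla Z$ is symmetric and trace-free, it follows that $\nabla_{\nu_i}Z-\beta_iZ=q_i'T-p'\nu_i$. The component of $\partial_{\nu_i}X_i-\beta_iX_i$ tangent to the sheet is therefore
\begin{equation}\label{eq: tangential}
(\partial_{\nu_i}X_i-\beta_iX_i)^\top=N_i\times(q_i'T-p'\nu_i).
\end{equation}
Now \eqref{eq: green}, Step 2, and $\sum_iq_i=0$ give
\[
\sum_kQ(X^k)=\sum_i\int_\Gamma(pq_i'-p'q_i)=0.\qedhere
\]
\end{proof}

\subsection{The Lower Bound}
Put
\[
\Omega_0=\{\omega\in\Omega:X_\omega^k\in\ker Q\text{ for }k=1,2,3\}.
\]
On a smooth nonflat surface the corresponding space is spanned by the three coordinate differentials \cite{Ros}. On a $Y$-surface it can be larger, but only in the presence of planar junctions.

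\begin{lem}\label{lem: rigidity}
We have $\dim\Omega_0\le3+\delta$, with $\delta$ as in Theorem \ref{thm: bound}.
\end{lem}

\begin{proof}
Let $\omega\in\Omega_0$.

\medskip\noindent Step 1. \emph{Nonflat faces.}
We first recall the argument of \cite{Ros}. Let $\Sigma$ be a nonflat face. The zeros of $A$ in its interior are isolated, so their complement is connected and dense. By \eqref{eq: natural} and Lemma \ref{lem: test}, $\langle A,\nabla X\rangle=0$. In the plane of trace-free symmetric tensors, $\nabla X$ is obtained from $\nabla Z$ by a rotation through a right angle. Hence $\nabla Z=\mu A$ for a function $\mu$ wherever $A\neq0$. Taking the divergence gives $A\nabla\mu=KZ=-A^2Z$, so $\nabla\mu=-AZ$. The Euclidean derivative of $Z+\mu N$ in a tangent direction $v$ is then
\[
\mu Av+\langle Av,Z\rangle N+\langle\nabla\mu,v\rangle N-\mu Av=0.
\]
Consequently $\omega=\dd(\mathbf a_\Sigma\cdot x)$ on $\Sigma$ for a vector $\mathbf a_\Sigma\in\R^3$. This vector is unique because $\Sigma$ is not flat, and so it depends linearly on $\omega$.

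\medskip\noindent Step 2. \emph{Crossing a junction.}
Suppose that $\omega$ vanishes on the face containing the first sheet of a junction $\Gamma_0$. Then $p=q_1=0$ on $\Gamma_0$, and \eqref{eq: natural} gives $\partial_{\nu_i}X_i-\beta_iX_i=0$ for all $i$. By \eqref{eq: tangential}, $q_2=-q_3$ is a constant $q$.

If $q=0$, then $\omega$ vanishes along all three sheets. It is the real part of a holomorphic form, so it vanishes on all faces adjacent to $\Gamma_0$.

If $q\ne0$, we may assume that the second sheet belongs to a nonflat face $\Sigma$. Then $\mathbf a_\Sigma\cdot T=0$ and $\mathbf a_\Sigma\cdot\nu_2=q$. Thus $\Gamma_0$ lies in a plane orthogonal to $\mathbf a_\Sigma\ne0$. This plane makes a constant angle with the second sheet, and hence with all three. So $\Gamma_0$ is planar. In this case the fluxes of $\omega$ through the second and third sheets are both nonzero.

\medskip\noindent Step 3. \emph{Counting.}
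Fix a nonflat face $\Sigma_0$. Since $M$ is connected, we can order the junctions and label their sheets so that the first sheet of each junction belongs either to $\Sigma_0$ or to a face adjacent to an earlier junction. Suppose that $\mathbf a_{\Sigma_0}=0$ and that $\omega$ has zero flux through the second sheet of every planar junction. Step 2 and induction give $\omega=0$. Hence
\[
\dim\Omega_0\le3+P,
\]
and the map $\omega\mapsto(\mathbf a_{\Sigma_0},\Phi(\omega))\in\R^3\times\mathcal F$ is injective on $\Omega_0$. This proves the lemma if $P=0$.

Now suppose that there is a planar junction, and let $\mathbf n$ be a unit normal to its plane. The three constants $\mathbf n\cdot\nu_i$ are not all zero. Choose a sheet $C$ on which $\mathbf n\cdot\nu\ne0$. Its face is not flat, since a flat face would lie in the plane of the junction. Take this face as $\Sigma_0$. The form $\dd(\mathbf n\cdot x)$ has nonzero flux through $C$. Therefore $\int_C\nu\ne0$ and $m=\dim\mathcal F\ge1$. For $\omega\in\Omega_0$, the value of $\Phi(\omega)$ on $C$ is $\mathbf a_{\Sigma_0}\cdot\int_C\nu$. This is a nontrivial linear relation on $\R^3\times\mathcal F$. By \eqref{eq: flows}, $\dim\Omega_0\le3+(m-1)$.
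\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bound}]
Let $U\subset\mathcal H$ be a negative definite subspace of dimension $\Ind(M)$, and let $U^\perp$ be its $Q$-orthogonal complement. Then $\mathcal H=U\oplus U^\perp$, and $Q\ge0$ on $U^\perp$ by maximality. Hence every $u\in U^\perp$ with $Q(u)=0$ lies in $\ker Q$.

The requirement $X_\omega^1,X_\omega^2,X_\omega^3\in U^\perp$ consists of $3\Ind(M)$ linear conditions on $\omega\in\Omega$. When they hold, the three numbers $Q(X_\omega^k)$ are nonnegative, and by Lemma \ref{lem: test} they sum to zero. Thus $\omega\in\Omega_0$. Lemmas \ref{lem: dim} and \ref{lem: rigidity} now give
\[
3\Ind(M)\ge\dim\Omega-\dim\Omega_0\ge b_1(M)+2d+e-4-\delta.
\]
If $m\ge1$, then $\delta\le g+e-2$. The right side is then at least $b_1(M)-g+2d-2\ge2d-2$.
\end{proof}

\subsection{Surfaces of Index One}
A closed set $S\subset\R^3$ is a \emph{minimal Plateau surface} without boundary if its smooth part is minimal and it has the following local form. Near each of its points, $S$ is carried onto a plane, the $Y$-cone, or the tetrahedral cone by a $C^{1,\alpha}$ diffeomorphism whose differential at that point is orthogonal. Such a surface \emph{defines a cell structure} if $\R^3\setminus S$ has finitely many components, and each of them meets every sufficiently small ball centered at a point of $S$ in a connected or empty set.

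\begin{thm}[{Bernstein--Maggi \cite[Theorem 1.4]{BM}}]\label{thm: BM}
Suppose that a minimal Plateau surface defines a cell structure in $\R^3$ and consists of two regular ends outside a large ball. Then, up to a rigid motion and a dilation, it is a pair of planes, a catenoid, or the $Y$-catenoid.
\end{thm}

\begin{lem}\label{lem: two ends}
Let $M$ be a compatibly oriented minimal $Y$-surface of finite index with $d\le2$. Then $M$ is the $Y$-catenoid, up to a rigid motion and a dilation.
\end{lem}

\begin{proof}
\noindent Step 1. \emph{Embeddedness.}
Since $\sum_i\nu_i=0$, the proper map $x$ defines a stationary varifold, whose density at infinity is $d$. Let $\Theta(y)$ be its density at $y\in\R^3$. Each preimage of $y$ contributes $1$ to $\Theta(y)$ if it lies off $\Gamma$, and $3/2$ if it lies on $\Gamma$. The monotonicity formula \cite[Section 17]{Simon} gives $\Theta(y)\le d$, with equality only if $(x-y)\cdot N\equiv0$. In the equality case, differentiation shows that the tangent vector $x-y$ lies in the kernel of $A$. Every face would then be flat, which is impossible. Hence $\Theta<d\le2$ everywhere.

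It follows that $x$ is injective, and hence a proper embedding. Since $\Gamma\ne\emptyset$, it also follows that $d=2$. Thus $M$ has two ends, both of multiplicity one and therefore regular. We identify $M$ with its image. It consists of smooth embedded minimal faces meeting in threes at $120^\circ$ along smooth curves, so it is a minimal Plateau surface.

\medskip\noindent Step 2. \emph{The cell structure.}
Orient the faces by compatible normals. The vector $N_i\times\nu_i=T$ is independent of $i$, so the three sheets induce the same orientation on their junction. The sum of the oriented faces therefore has boundary $3\Gamma$ and is a locally finite cycle modulo $3$. Every loop in $\R^3$ is null-homologous, so its intersection number with this cycle vanishes modulo $3$.

If the two sides of a face belonged to the same component of $\R^3\setminus M$, some loop would meet $M$ exactly once and transversally. This is a contradiction. A small ball centered at a point of $M$ is divided by $M$ into two or three regions, any two of which are adjacent along a face. These regions thus lie in distinct components of $\R^3\setminus M$. There are finitely many components, because each one borders a side of a face. Hence $M$ defines a cell structure. Since $M$ is singular, Theorem \ref{thm: BM} shows that it is the $Y$-catenoid.
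\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: one}]
If $d\le2$, Lemma \ref{lem: two ends} gives (a). Suppose that $d\ge3$. If $m\ge1$, Theorem \ref{thm: bound} would give $3\ge3\Ind(M)\ge2d-2\ge4$. Hence $m=0$, which means that $g=0$ and $e=1$. Now \eqref{eq: bound} reads $3\ge b_1(M)+2d-3$. Therefore $d=3$ and $b_1(M)=0$.

It remains to identify the faces. A face of positive genus would contain two loops crossing exactly once, and this would force $b_1(M)>0$. So all faces have genus zero. Since $g=0$, we have $F=2V+1$, and
\[
\sum_\Sigma\chi(\Sigma)=2F-3V-e=V+1.
\]
Apply the Gauss--Bonnet formula to each face and sum. The geodesic curvature terms along $\Gamma$ cancel because $\sum_i\beta_i=0$. Some face is not flat, so
\[
0>\int_MK=2\pi\Bigl(\sum_\Sigma\chi(\Sigma)-d\Bigr)=2\pi(V-2).
\]
Thus $V=1$ and $F=3$. Each face has genus zero and one boundary component, and exactly one face has a puncture. This is (b).
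\end{proof}

\end{document}
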